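\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\C}{\mathfrak C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\emb}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Trichotomy for Elementary Embeddability in O-Minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the countable o-minimal theories $T$ for which elementary embeddability between countable models is a complete analytic quasi-order. Completeness fails exactly when $T$ is trivial and, for every 1-type, the ordered group of its definable permutations is built from finitely many copies of $\mathbb Z$. In that case embeddability decomposes into better quasi-orders, one for each type, and it is Borel if and only if all the groups are trivial.

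In every other case we code colored linear orders by coloring the Archimedean classes of a type. For nontrivial theories the colors are generic slopes or generic power series, chosen so that no embedding can change them, even if it moves the parameters that define them. As corollaries, we characterize the o-minimal theories whose countable models are well quasi-ordered, and we count countable models up to bi-embeddability.
\end{abstract}

\section{Introduction}

Mayer \cite{Mayer} counted the countable models of an o-minimal theory in 1988, and Rast and Sahota \cite{RS} later found the Borel complexity of their isomorphism relation. Both results turn on one dividing line: isomorphism is as complicated as possible precisely when the theory has a nonsimple type.

This paper solves the corresponding problem for embeddings. For countable models of $T$, write $M\emb_T N$ if $M$ embeds elementarily in $N$, and $M\approx_T N$ if each embeds elementarily in the other. Calderoni, Marker, Motto Ros and Shani \cite[Section 7]{CMMS} proved that $\emb_T$ is a complete analytic quasi-order for divisible ordered abelian groups and for real closed fields. A nonsimple type is not enough for this conclusion. The models of $\mathrm{Th}(\mathbb Z,<)$ are ordered sums of copies of $\mathbb Z$, so they are well quasi-ordered by Laver's theorem \cite{Laver}. A different dividing line is needed.

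Call $T$ \emph{trivial} if $\dcl(A)=\bigcup_{a\in A}\dcl(a)$ for all nonempty $A$. For a nonalgebraic $p\in S_1(\emptyset)$, the permutations of the realizations of $p$ induced by $\emptyset$-definable functions form an ordered group $G_p$. Call $T$ \emph{finitely ranked} if it is trivial and each $G_p$ has a finite chain of convex normal subgroups, from $1$ to $G_p$, with successive quotients isomorphic to $\mathbb Z$. The length of the chain may depend on $p$.

\begin{thm}\label{main}
Let $T$ be a complete o-minimal theory with infinite models, in a countable language.
\begin{enumerate}
\item If $T$ is trivial and every $G_p$ is trivial, then $\emb_T$ is Borel.
\item If $T$ is finitely ranked and some $G_p$ is nontrivial, then $\emb_T$ and $\approx_T$ are neither Borel nor complete. In fact $\emb_T$ has no strictly descending chain of length $\omega_1$, and no turbulent orbit equivalence relation is Borel reducible to $\approx_T$.
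\item If $T$ is not finitely ranked, then $\emb_T$ is a complete analytic quasi-order and $\approx_T$ is a complete analytic equivalence relation.
\end{enumerate}
\end{thm}

The third case contains every o-minimal theory that defines an infinite group, with or without parameters. It also contains some small trivial theories. In the last section we deduce that $T$ has finitely many, $\aleph_1$, or a perfect set of countable models up to bi-embeddability, and we say when each alternative occurs.

Several ideas come from earlier work. Rast and Sahota \cite{RS} code a linear order in the Archimedean classes of a type, and pass to a tail of the order to remove the effect of parameters. Colored linear orders were shown to be complete by Marcone and Rosendal \cite{MR}, and were used for ordered groups in \cite{CMMS}. Lemma~\ref{typewise} is a form of the fact that trivial o-minimal theories are binary \cite{MRS}. What we add is the dividing line, the proof that it is exact, and a construction of colors that works in an arbitrary nontrivial theory.

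\section{Background and Proof Outline}

Fix $T$ as in Theorem~\ref{main} and a monster model $\C$. The order need not be dense. ``Definable'' allows parameters unless a parameter set is specified. The \emph{locus} of a type is its set of realizations in $\C$.

\subsection{O-Minimality}

We use the following results of Pillay and Steinhorn \cite{PSt}. The operator $\dcl$ satisfies exchange. A 1-type over $A$ is determined by its position relative to $\dcl(A)$, so its locus is convex. If it is isolated and nonalgebraic, its locus is an interval $(u,v)$ whose endpoints are consecutive in $\dcl(A)\cup\{\pm\infty\}$. A definable unary function is piecewise either constant or a strictly monotone bijection between intervals.

A nonalgebraic type over $A$ is a \emph{cut} if the elements of $\dcl(A)$ below it form a nonempty set with no maximum, and those above it form a nonempty set with no minimum. If $a,b\notin\dcl(A)$ are interdefinable over $A$, then an $A$-definable function taking $a$ to $b$ is a monotone bijection between the loci of their types. One of these types is a cut if and only if the other is \cite{Marker}.

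Every set $S$ has a prime model $\Pr(S)$, which is atomic over $S$ and is countable if $S$ is. An elementary map $S\to S'$ extends to an elementary embedding $\Pr(S)\to\Pr(S')$. A copy of $\Pr(S)$ with universe $\omega$ can be obtained in a Borel way from the type of an enumeration of $S$. Indeed, isolating a complete type over $S$ is a Borel condition on a formula, and in the Henkin construction of an atomic model we can always use the first suitable formula. This shows that the reductions constructed below are Borel.

\subsection{The Group of a Type}

Let $p\in S_1(\emptyset)$ be nonalgebraic. Let $G_p$ consist of the restrictions to the locus of $p$ of those $\emptyset$-definable functions that map it to itself. This is a countable group of monotone bijections. Since $p$ is complete, the order relation between $f(a)$ and $g(a)$ does not depend on $a\models p$. It follows that all members of $G_p$ are increasing, and that comparing values makes $G_p$ a bi-ordered group.

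\begin{definition}
For a bi-ordered group $G$, a \emph{$G$-order} is a linear order, possibly empty, on which $G$ acts by automorphisms so that $gx>x$ whenever $g>1$. Embeddings of $G$-orders are strictly increasing equivariant maps. The \emph{Archimedean classes} of a $G$-order are the convex hulls of its orbits.
\end{definition}

The Archimedean classes partition a $G$-order. For every model $M$, the set $p(M)$ is a $G_p$-order. Two nonalgebraic types in $S_1(\emptyset)$ are \emph{linked} if an $\emptyset$-definable function maps one to the other.

For a bi-ordered group $G$, define convex normal subgroups as follows. Put $G^0=1$. If $G/G^k$ has a least positive element, then this element is central and generates a convex copy of $\mathbb Z$; let $G^{k+1}$ be the preimage of that copy. Say that $G$ has \emph{finite rank} if $G=G^n$ for some $n$. This is the condition in the definition of a finitely ranked theory. If it fails, then either $G^k$ is defined for all $k<\omega$, or some $G/G^k$ is nontrivial and densely ordered.

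\subsection{Borel Complexity and Better Quasi-Orders}

Let $\Mod(T)$ be the standard Borel space of models of $T$ with universe $\omega$. An analytic quasi-order is \emph{complete} if every analytic quasi-order is Borel reducible to it. Its associated equivalence relation is then complete among analytic equivalence relations \cite{LR}.

\begin{fact}[Marcone and Rosendal \cite{MR}]\label{colored}
On linear orders with universe $\omega$ whose points are colored by natural numbers, color-preserving embeddability is a complete analytic quasi-order.
\end{fact}

A \emph{well quasi-order} (wqo) has no infinite antichain and no infinite strictly descending sequence. Every \emph{better quasi-order} (bqo) is a wqo. If $Q$ is a bqo and $w:P\to Q$ is a map between quasi-orders such that $w(x)\le w(y)$ implies $x\le y$, then $P$ is a bqo.

\begin{fact}[Laver \cite{Laver}]\label{laver}
Let $Q$ be a bqo. The countable linear orders labelled by elements of $Q$ form a bqo under embeddings that weakly increase labels.
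\end{fact}

Turbulent Polish group actions have dense, meager orbits. An example is the translation action of $\ell^2$ on $\mathbb R^\omega$. By Hjorth's theorem \cite{Hjorth}, a Borel assignment of countable sets of reals that is constant on the orbits of a turbulent action is constant on a comeager set. We also use the Kuratowski--Ulam theorem, and Mycielski's theorem that a meager binary relation on a nonempty perfect Polish space has a Cantor set of pairwise unrelated points \cite[8.41 and 19.1]{Kechris}.

\subsection{Proof Overview}

In Section~\ref{tame} we show that an embedding between models of a trivial theory is just a family of embeddings of $G_p$-orders. When $G_p$ has finite rank, finitely many applications of Laver's theorem show that these form a bqo. This gives the first two parts of Theorem~\ref{main}.

In Section~\ref{wild} we reduce colored linear orders to $\emb_T$. Each point of the order becomes a pair of elements in one Archimedean class, and the type of the pair records the color. If $T$ is trivial, the colors are gaps in a group of infinite rank. If $T$ is nontrivial, they live in a definable field or in an interval of a vector space. That structure may need parameters, which an embedding can move. We therefore repeat the order in $\omega$ blocks with different colors, and read the embedding on a block lying beyond the image of the parameters.

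\section{Finitely Ranked Theories}\label{tame}

\textbf{Throughout this section, $T$ is trivial.}

\subsection{Embeddings Are Determined Type by Type}

\begin{lemma}\label{typewise}
Let $P$ be a set of pairwise unlinked nonalgebraic types in $S_1(\emptyset)$. For $p\in P$, let $j_p$ be an embedding of $G_p$-orders between $G_p$-invariant subsets of the locus of $p$. Then $\bigcup_p j_p$ is elementary. Consequently, $M\emb_T N$ if and only if $p(M)$ embeds in $p(N)$ as a $G_p$-order for every nonalgebraic $p$.
\end{lemma}
\begin{proof}
For each $q$ linked to some $p\in P$, fix an $\emptyset$-definable bijection $\theta_q$ from $p$ to $q$. Let $j$ be the union of the maps $\theta_qj_p\theta_q^{-1}$ and the identity on $\dcl(\emptyset)$. By triviality, its domain is definably closed. It preserves 1-types and is increasing on each of their convex loci, so it preserves the order. It commutes with each $\emptyset$-definable unary function $f$, because on $q$ either $f$ is constant or $\theta_{q'}^{-1}f\theta_q\in G_p$ for some $q'$.

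Suppose $j$ is elementary on a finite set $A$. By triviality, it agrees on $\dcl(A)$ with the unique elementary extension of $j|A$. It preserves the position of any further point $c$ relative to $\dcl(A)$, so it is elementary on $Ac$. Thus $j$ is elementary by induction.

For the last assertion, let $P$ contain one type from each class of linked types. Then $M=\dcl(\bigcup_{p\in P}p(M))$, so embeddings $p(M)\to p(N)$ give an elementary embedding $M\to N$. The converse is clear.
\end{proof}

The next lemma says that prime models add no Archimedean classes; compare the faithful types of \cite{RS}.

\begin{lemma}\label{floor}
Suppose $G_p\neq1$. Let $S$ be a nonempty set of realizations of $p$, and put $X=G_pS$. For every $x\in p(\Pr(S))$ there is a largest $x^-\in X$ with $x^-\le x$. It lies in the Archimedean class of $x$, and $(gx)^-=gx^-$ for all $g\in G_p$.
\end{lemma}
\begin{proof}
By triviality, $X$ is the set of realizations of $p$ in $\dcl(S)$. Assume $x\not\in X$, and let $(u,v)$ isolate $\tp(x/S)$. This interval misses $S$, so one of its endpoints realizes $p$. Fix $g>1$. If $v\in X$, then $g^{-1}v\le u<v$, so $u\in X$ in either case. Hence $u<x<v\le gu$, and $x^-=u$ is as required. Equivariance holds because $G_p$ acts on $X$ by order automorphisms.
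\end{proof}

\subsection{Finite Rank Gives a Better Quasi-Order}

\begin{lemma}\label{bqo}
If $G$ has finite rank, then the countable $G$-orders form a bqo under embeddability.
\end{lemma}
\begin{proof}
We use induction on the $n$ with $G=G^n$. The case $n=0$ is Fact~\ref{laver}. Otherwise let $H=G^{n-1}$, and choose $t>1$ whose image generates $G/H$.

Let $Y$ be a $G$-order with one Archimedean class. Choose $y\in Y$ and put
\[U=\{x\in Y: x\ge hy\text{ for some }h\in H\},\qquad W(Y)=U\setminus tU.\]
Since $H$ is normal, $W(Y)$ is an $H$-order. The powers of $t$ are cofinal and coinitial in $G$, so $Y$ is the ordered sum of the sets $t^kW(Y)$ for $k\in\mathbb Z$. An $H$-embedding $\phi:W(Y)\to W(Y')$ extends to a $G$-embedding $Y\to Y'$ by $t^kw\mapsto t^k\phi(w)$. By induction, the countable $G$-orders with one class therefore form a bqo $Q$.

View an arbitrary countable $G$-order as the linear order of its Archimedean classes, each labelled by itself as an element of $Q$. An embedding of these labelled orders yields an embedding of $G$-orders. Fact~\ref{laver} finishes the proof.
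\end{proof}

\subsection{The Complexity of Embeddability for Finitely Ranked Theories}

\begin{lemma}\label{thin}
An analytic wqo $\preceq$ on a nonempty Polish space has a nonmeager equivalence class. In particular, it has no perfect set of pairwise inequivalent points.
\end{lemma}
\begin{proof}
Suppose all classes are meager, so the space is perfect. Put $D_x=\{y:y\preceq x\}$. If all $D_x$ are meager, let $A$ be the whole space. Otherwise choose a minimal $x$ with $D_x$ nonmeager, and let $A$ be $D_x$ with the class of $x$ removed. In both cases $A$ is nonmeager and has the Baire property, and $D_y$ is meager for all $y\in A$.

By Kuratowski--Ulam, the restriction of $\preceq$ to $A$ is meager. Mycielski's theorem, applied inside an open set where $A$ is comeager, gives an infinite antichain. This is a contradiction. For the second assertion, apply the first to the perfect set.
\end{proof}

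\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Suppose first that $G_p=1$. If two realizations of $p$ were consecutive in a model, the successor function would give a nontrivial element of $G_p$. So, as in \cite{Mayer}, $p(M)$ is empty, a singleton, or an infinite dense order. Its embeddability type is determined by $\min(|p(M)|,2)$. If all $G_p$ are trivial, Lemma~\ref{typewise} reduces $M\emb_TN$ to comparing these numbers for the types of the elements of $M$. This is a Borel condition, which proves (1).

Now let $T$ be finitely ranked with $G_p\ne1$ for some $p$. Given a linear order $L$ on $\omega$, use compactness to choose realizations $a_i$ of $p$ with $G_pa_i<G_pa_{i'}$ whenever $i<_Li'$. Let $M_L$ be prime over them. By Lemma~\ref{floor}, the Archimedean classes of $p(M_L)$ have order type $L$. Together with Lemma~\ref{typewise}, this shows that $L$ embeds in $K$ if and only if $M_L\emb_TM_K$. In particular $M_L\approx_TM_{\mathbb Q}$ exactly when $L$ is not scattered. That condition is not Borel, so neither relation is Borel.

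Let $(M_\alpha:\alpha<\omega_1)$ be a descending chain. All types realized in it are among the countably many realized in $M_0$. For each such type $q$, the embeddability type of $q(M_\alpha)$ is eventually constant by Lemma~\ref{bqo}. By Lemma~\ref{typewise}, the chain is eventually constant modulo $\approx_T$.

Finally, let $E$ be induced by a turbulent action, and let $F$ be a Borel map with $F(x)\approx_TF(y)$ whenever $xEy$. By Hjorth's theorem, $F(x)$ realizes a fixed countable set $P$ of 1-types for comeager many $x$. For nonalgebraic $q\in P$, the relation ``$q(F(x))$ embeds in $q(F(y))$'' is an analytic wqo. By Lemma~\ref{thin} it has a nonmeager class. This class is $E$-invariant and has the Baire property, so it is comeager. Intersecting over $q$ and applying Lemma~\ref{typewise}, we see that $F$ sends a comeager set into one $\approx_T$-class. Since $E$-classes are meager, $F$ is not a reduction. Hence neither $\approx_T$ nor $\emb_T$ is complete.
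\end{proof}

\section{Theories That Are Not Finitely Ranked}\label{wild}

We now prove Theorem~\ref{main}(3) by reducing the quasi-order of Fact~\ref{colored} to $\emb_T$. The color of a point $i$ is written $c(i)$.

\subsection{A Type of Infinite Rank}

A \emph{gap} of a bi-ordered group $G$ is a nonempty proper initial segment $C$ such that $C$ has no maximum and $G\setminus C$ has no minimum. Call two gaps \emph{equivalent} if one can be obtained from the other by left translations, right translations, and the operation $C\mapsto(G\setminus C)^{-1}$.

\begin{lemma}\label{gaps}
A countable bi-ordered group that does not have finite rank has infinitely many inequivalent gaps.
\end{lemma}
\begin{proof}
If some $G/G^k$ is nontrivial and dense, its uncountably many gaps pull back to gaps of $G$, while each equivalence class is countable. Otherwise all $G^k$ are defined. For $k\ge1$, the downward closure of $G^k$ is a gap whose left and right stabilizers are both $G^k$. Since $G^k$ is normal, every equivalent gap has the same stabilizers.
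\end{proof}

\begin{lemma}\label{trivialcase}
If $T$ is trivial and some $G=G_p$ does not have finite rank, then $\emb_T$ is complete.
\end{lemma}
\begin{proof}
Fix inequivalent gaps $C_n$ of $G$, for $n\in\omega$. For $x,y\models p$, put $C(x,y)=\{g:gx<y\}$. Then $C(gx,hy)=hC(x,y)g^{-1}$, and $C(y,x)=(G\setminus C(x,y))^{-1}$ when $y\notin Gx$.

Given a colored order $L$, use compactness to choose $a_i,b_i\models p$ with $Ga_i<Ga_{i'}$ for $i<_Li'$ and $C(a_i,b_i)=C_{c(i)}$. Note that $b_i$ is in the Archimedean class of $a_i$, but not in its orbit. These conditions determine the $G$-order generated by the chosen points. By Lemma~\ref{typewise} they determine the type of the points. Let $M_L$ be prime over them. An embedding $L\to K$ then gives $M_L\emb_TM_K$.

Suppose $x,y\in p(M_K)$ and $C(x,y)=C_n$. By Lemma~\ref{floor}, there is $k\in K$ such that $x$ lies in the class of $a_k$ and $x^-,y^-\in Ga_k\cup Gb_k$. If $y^-=hx^-$, then $C(x,y)$ is $\{g:g<h\}$ or $\{g:g\le h\}$, and neither is a gap. So $x^-$ and $y^-$ lie in different orbits. Then $C(x,y)=C(x^-,y^-)$ is equivalent to $C_{c(k)}$, and $c(k)=n$.

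An elementary embedding $M_L\to M_K$ therefore sends the class of each $a_i$ into the class of some $a_k$ of the same color. It preserves the strict order of classes, so it induces an embedding $L\to K$.
\end{proof}

\subsection{The Local Structure of a Nontrivial Theory}

\textbf{For the rest of this section, $T$ is nontrivial.} We use the trichotomy theorem in the following form.

\begin{fact}[Peterzil and Starchenko \cite{PS}]\label{trich}
In a nontrivial, densely ordered, $\aleph_1$-saturated o-minimal structure, at least one of the following holds.
\begin{itemize}
\item[(F)] Some open interval $R$ carries a definable real closed field structure, compatible with its order.
\item[(L)] Some infinite closed interval $I$ can be identified, as an ordered set, with an interval $[-e,e]$ of an ordered vector space over an ordered division ring $D$, so that the partial addition on $I$ is definable and every definable subset of $I^n$ is semilinear.
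\end{itemize}
\end{fact}

In case (L), every definable partial function $I^n\to I$ is affine on each of finitely many pieces.

\begin{lemma}
One of (F) and (L) holds in $\C$.
\end{lemma}
\begin{proof}
A minimal witness to nontriviality gives a finite set $C$ and points $a,b,c$ that are pairwise independent over $C$, each definable over $C$ from the other two. Write $c=f(a,b)$, with $f$ definable over $C$.

We first check that these points do not lie in discrete intervals; compare \cite{PStD}. If one does, then all three do, since they are related by monotone bijections of types. Let $s$ be the successor function. All pairs $(s^ma,s^nb)$ have the same type over $C$, so $f(s^ma,s^nb)=s^{\epsilon m+\delta n}c$ for some signs $\epsilon,\delta$. Define $g$ near $a$ by $f(a,g(x))=f(x,b)$. Then $x\mapsto f(x,g(x))$ sends $s^na$ to $s^{2\epsilon n}c$ for every $n\in\mathbb Z$. This is impossible for a function that is piecewise constant or a monotone bijection between intervals.

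Let $J$ be the union of the finitely many maximal infinite densely ordered open intervals, with one endpoint added between each two consecutive ones. Then $J$ contains $a,b,c$, and the structure induced on it over $C$ is dense, o-minimal and nontrivial. By \cite{HO}, a definable set with o-minimal induced structure is stably embedded. So every definable subset of $J^n$ is definable in this structure, and Fact~\ref{trich} applies.
\end{proof}

Fix a structure as in (F) or (L), and put $e=1$ in case (F). Let $B$ be a finite tuple that defines the interval, $0$, $e$, the addition and, in case (F), the multiplication. Let $\pp(x)$ be the global type of a point immediately to the right of $0$. It is definable over $B$. For small $A\supseteq B$, the type $\pp|A$ says that $x$ is positive and below every positive element of $\dcl(A)$. It is not isolated, because such elements can be halved.

We take limits along definable types. Let $\rr$ be a global type definable over $A$, and let $f$ be an $A$-definable function whose value along $\rr$ lies in an $A$-definable, closed, bounded, dense interval. The set of $u$ with $\rr\vdash u\le f$ is $A$-definable. Its supremum, written $\lim_\rr f$, belongs to $\dcl(A)$. A closed definable set that contains a tuple of such functions along $\rr$ also contains the tuple of their limits.

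\subsection{A Perfect Set of Colors}

We define a perfect Polish space $\Sigma$ and partial types $\Pi_\sigma(x,y)$ over $B$, for $\sigma\in\Sigma$.

In case (L), $\Sigma$ is the real interval $(0,1)$, and $\Pi_\sigma$ says
\[0<x\le e\quad\text{and}\quad rx\le y\le r'x\qquad\text{for all rationals }0\le r<\sigma<r'\le1.\]
In case (F), $\Sigma$ is the space of sequences $(\sigma_1,\sigma_2,\dots)$ of positive integers. With $s_n(x)=\sum_{k=1}^n\sigma_kx^k$, the partial type $\Pi_\sigma$ says
\[0<x\le\frac1{n+1}\quad\text{and}\quad s_n(x)\le y\le s_n(x)+x^n\qquad\text{for all }n\ge0.\]
In both cases the $\Pi_\sigma$ are pairwise inconsistent, and each is consistent with $\pp(x)$. Apart from the condition $x>0$, each is given by closed definable subsets of $[0,e]^2$.

\begin{definition}
Call $\sigma$ \emph{good} if there is no definable function $h$ with $\pp(x)\vdash\Pi_\sigma(x,h(x))$. Write $\sigma\lhd\tau$ if there are a model $M\supseteq B$ and a pair $(a,b)\models\pp|M\cup\Pi_\tau$ such that $\pp|M\cup\Pi_\sigma$ is realized in $\dcl(Mab)$. Here $\pp$ always refers to the first coordinate.
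\end{definition}

\begin{lemma}\label{good}
If $\sigma$ is good, then $\pp\cup\Pi_\sigma$ generates a complete global type $\qq_\sigma$, definable over $B$. If $A\supseteq B$ and $(a,b)\models\pp|A\cup\Pi_\sigma$, then $(a,b)\models\qq_\sigma|A$ and $\tp(b/Aa)$ is a cut.
\end{lemma}
\begin{proof}
The convex set $\Pi_\sigma(a,\C)$ contains no point of $\dcl(Aa)$, so it determines a complete type over $Aa$. The displayed lower bounds for $y$ have no maximum and the upper bounds have no minimum, so this type is a cut. This proves everything except definability.

A formula $\phi(x,y,\bar m)$ belongs to $\qq_\sigma$ exactly when, for some finite conjunction $\theta$ from $\Pi_\sigma$, the formula $\forall y(\theta\to\phi)$ holds for all sufficiently small $x>0$. This is an open condition on $\tp(\bar m/B)$. The same applies to $\neg\phi$, so the condition is clopen.
\end{proof}

A type definable over a model $M$ that extends $\pp|M$ extends $\pp$, as we see by taking the limit. Hence, for good $\tau$, we have $\sigma\lhd\tau$ if and only if some definable map sends $\qq_\tau$ to a type containing $\pp\cup\Pi_\sigma$.

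\begin{lemma}\label{meager}
Let $\rr$ be $\pp$, or $\qq_\tau$ for a good $\tau$. The set of $\sigma$ such that some definable map sends $\rr$ to a type containing $\pp\cup\Pi_\sigma$ is meager.
\end{lemma}
\begin{proof}
\textbf{Case (F).} It suffices to treat each of the countably many $B$-definable families of maps $(f(\bar z,\bar w),g(\bar z,\bar w))$ into $R^2$. Let $X_\emptyset$ be the set of $\bar w$ for which $f$ sends $\rr$ to $\pp$. For a sequence $\rho$ of $n$ positive integers and a positive integer $m$, put
\[X_{\rho{}^\frown m}=\Big\{\bar w\in X_\rho:\ \lim_\rr\frac{g-\sum_{k=1}^n\rho_kf^k}{f^{n+1}}\text{ exists and equals }m\Big\}.\]
Since $\rr$ is definable, these sets are definable, and for fixed $\rho$ they are fibers of a single definable partial function on $X_\rho$.

Suppose $X_\rho$ is nonempty and has $\dcl$-dimension $d$. Only finitely many of these fibers have dimension $d$. Otherwise compactness would give a point of $X_\rho$ whose value under the function is nonalgebraic over the defining parameters, and which still has dimension $d$ over that value. That point would have dimension $d+1$.

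It follows that every $\rho$ has an extension $\rho'$ with $X_{\rho'}=\emptyset$. If $\bar w$ witnesses the condition in the lemma for $\sigma$, then $\bar w\in X_{\sigma|n}$ for all $n$. So the $\sigma$ arising from this family form a nowhere dense set.

\textbf{Case (L).} Let $D_0$ be the set of $\lambda\in D$ such that $x\mapsto\lambda x$ is definable on some interval $(0,\epsilon]$. We claim that $D_0$ is countable. If not, a single definable family $h_{\bar w}$ contains such maps for infinitely many distinct $\lambda_n$. By saturation, one $\epsilon>0$ works for all $n$. A definable additive map $(0,\epsilon]\to I$ is linear, since it is affine near $0$, and so it is determined by its value at $\epsilon$. Let $F(u,x)$ be the value at $x$ of the member of the family that is additive on $(0,\epsilon]$ and takes the value $u$ at $\epsilon$. This is a definable partial function on $I^2$ with $F(\lambda_n\epsilon,x)=\lambda_nx$. It has infinitely many slopes in $x$, so it is not piecewise affine. This proves the claim.

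Now suppose $(f,g)$ sends $\rr$ to a type containing $\pp\cup\Pi_\sigma$. The coordinates of $\rr$ are $\dcl$-independent, so $f$ and $g$ are affine on an open set belonging to $\rr$. Their linear coefficients lie in $D_0$. Their constant terms vanish, since $f$, $g$ and the coordinates all have limit $0$ along $\rr$. Thus there are only countably many possible image types, and each determines $\sigma$.
\end{proof}

\begin{lemma}\label{cantor}
There is a Cantor set $P\subseteq\Sigma$ of good elements such that $\sigma\lhd\tau$ implies $\sigma=\tau$ for $\sigma,\tau\in P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{meager}, the good elements form a comeager set, and $\{\sigma:\sigma\lhd\tau\}$ is meager for each good $\tau$. The relation $\lhd$ is analytic, since it is witnessed by a pair of countable models and finitely many elements. So it is meager by Kuratowski--Ulam, and Mycielski's theorem applies.
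\end{proof}

We next show that moving the parameters gives no new way to turn one color into another. If $B'$ has the same type as $B$, primes denote the corresponding objects defined over $B'$. We use the theorem of Otero, Peterzil and Pillay \cite{OPP} that a real closed field definable in an o-minimal expansion of a real closed field $R$ is definably isomorphic to $R$.

\begin{lemma}\label{transport}
Let $\tau$ be good and let $\tp(B')=\tp(B)$. If a definable map sends $\qq_\tau$ to a type containing $\pp'\cup\Pi'_\sigma$, then $\sigma\lhd\tau$.
\end{lemma}
\begin{proof}
Choose a model $M$ containing all the parameters, and let $(a,b)\models\qq_\tau|M$. Some $x\in\dcl(Mab)$ realizes $\pp'|M$. If no element of $\dcl(Ma)$ does, then $x\models\pp'|Ma$, which is not a cut. But $x$ is then interdefinable with $b$ over $Ma$, contradicting Lemma~\ref{good}. So some definable $h$ sends $\pp$ to $\pp'$. It restricts to an increasing bijection $(0,\epsilon)\to(0',\epsilon')$.

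\textbf{Case (F).} The field $R'$ is in definable bijection with $(0',\epsilon')$, and hence with a subset of $R$. Applying \cite{OPP} to the structure induced on $R$ over $M$, we obtain a definable isomorphism of ordered fields $R'\to R$. It carries $\pp'\cup\Pi'_\sigma$ to $\pp\cup\Pi_\sigma$, as needed.

\textbf{Case (L).} We show that $h$ is additive near $0$. For small positive $u,v$, put $u\oplus v=h^{-1}(h(u)+'h(v))$. This operation is definable, continuous and strictly increasing in each variable. It is commutative and associative where defined, and $u\oplus v\to v$ as $u\to0^+$. Since it is piecewise affine, there is $\lambda>0$ in $D$ such that, for each small $v$, we have $u\oplus v=v+\lambda u$ for all sufficiently small $u$. For small $v,w$ and sufficiently small $u$, associativity gives
\[(v+\lambda u)\oplus w=(v\oplus w)+\lambda u.\]
So the continuous definable function $v\mapsto(v\oplus w)-v$ is constant just to the right of each point, and is therefore constant. Its limit at $0$ is $w$. Hence $v\oplus w=v+w$. It follows that $h^{-1}$ commutes with rational multiples near $0'$, so it carries $\pp'\cup\Pi'_\sigma$ to $\pp\cup\Pi_\sigma$.
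\end{proof}

\subsection{Repeating a Colored Order}

Let $K$ be a countable linear order colored by elements of $P$. Choose pairs $z_i=(a_i,b_i)$, for $i\in K$, with
\[z_i\models\qq_{c(i)}\big|\,B\cup\{z_h:h<i\}.\]
Because the $\qq_\sigma$ are definable over $B$, such a sequence exists, and the type over $B$ of any finite increasing subsequence depends only on its colors. Put $S_K=B\cup\{z_i:i\in K\}$ and $M_K=\Pr(S_K)$. An embedding of colored orders induces an elementary embedding of these models.

By induction on $k$, choose distinct elements $\sigma^{k,n}\in P$, for $k,n\in\omega$, with the following property.
\begin{itemize}
\item[$(*)$] If $K$ is finite and uses only colors $\sigma^{k',n'}$ with $k'<k$, then there is no tuple $B'xy$ with isolated type over $S_K$ such that $\tp(B')=\tp(B)$ and $(x,y)\models\Pi'_{\sigma^{k,n}}$.
\end{itemize}
This is possible because only countably many elements of $P$ are excluded at each stage. There are countably many such $K$, countably many isolated types over each $S_K$, and each of these types excludes at most one color.

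Now let $L$ be an order colored by natural numbers. Form $L^k$ by replacing each point of color $n$ with two consecutive points, colored $\sigma^{k,n+1}$ and $\sigma^{k,0}$ in that order. Put
\[L^*=L^0+L^1+L^2+\cdots.\]
We call $L^k$ the $k$th \emph{block} of $L^*$.

\begin{lemma}\label{blocks}
If $L$ embeds in $K$, then $L^*$ embeds in $K^*$. Conversely, if for some $k$ there is a weakly increasing color-preserving map $L^k\to K^*$, then $L$ embeds in $K$.
\end{lemma}
\begin{proof}
The first statement is clear. A map as in the second has its image in $K^k$, and sends first points of pairs to first points of pairs. Between any two first points of $L^k$ lies a point of color $\sigma^{k,0}$, so their images are distinct. This gives an embedding $L\to K$.
\end{proof}

\subsection{Nontriviality Gives Completeness}

\begin{lemma}\label{nontrivialcase}
For orders $L,K$ colored by natural numbers, $L$ embeds in $K$ if and only if $M_{L^*}\emb_TM_{K^*}$.
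\end{lemma}
\begin{proof}
The forward direction follows from Lemma~\ref{blocks}. For the converse, let $j:M_{L^*}\to M_{K^*}$ be elementary, and put $B'=j(B)$. Write $S=S_{K^*}$, and reserve the letters $z_i=(a_i,b_i)$ for its pairs.

The type of $B'$ over $S$ is isolated. Choose $k$ so that an isolating formula uses only parameters from $B$ and the blocks before $K^k$. Let $A$ consist of $B$, $B'$ and all pairs from those blocks. Call $i\in K^*$ \emph{late} if it lies in $K^k$ or a subsequent block. For late $i$, put
\[S_i=B\cup\{z_h:h<i\},\qquad A_i=S_i\cup B'.\]

\medskip\noindent\underline{Claim 1:} For late $i$, we have $z_i\models\qq_{c(i)}|A_i$.

\smallskip\noindent\underline{Proof:} The type of $B'$ over $S_i$ is isolated, so every element of $\dcl(A_i)$ has isolated type over $S_i$. None of them realizes the nonisolated type $\pp|S_i$. Hence $a_i\models\pp|A_i$, and Lemma~\ref{good} applies.\hfill$\square$

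\medskip
Say that $x>0'$ is \emph{infinitesimal} over a set $E\supseteq B'$ if $x\models\pp'|E$. In the rest of the proof, halves are computed using $+'$.

\medskip\noindent\underline{Claim 2:} Let $\sigma=\sigma^{k,n}$, and let $(x,y)$ realize $\Pi'_\sigma$ in $M_{K^*}$. Then there is a late $i$ of color $\sigma$ such that $x$ is infinitesimal over $A_i$ but not over $A_iz_i$.

\smallskip\noindent\underline{Proof:} The model $M_{K^*}$ is atomic over $SB'$. Midpoints in $[0',e']$ are definable over $B'$, so every isolated 1-type over $SB'$ in this interval is algebraic. Therefore $x,y\in\dcl(SB')$. Write
\[(x,y)=F(z_{i_1},\dots,z_{i_r}),\]
where $F$ is $A$-definable and $i_1<\dots<i_r$ are late.

For $s<r$, let $\rr_s$ be the product of $\qq_{c(i_{s+1})},\dots,\qq_{c(i_r)}$, with each pair realizing its type over the preceding ones. This type is definable over $B$. By Claim 1, $(z_{i_{s+1}},\dots,z_{i_r})$ realizes it over $A_{i_{s+1}}$. Define
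\[(x_s,y_s)=\lim_{\rr_s}F(z_{i_1},\dots,z_{i_s},\,\cdot\,)\quad\text{for }s<r,\qquad (x_r,y_r)=(x,y).\]
Then $x_s,y_s\in\dcl(Az_{i_1}\dots z_{i_s})$. The closed conditions of $\Pi'_\sigma$ pass to the limit, so either $x_s=0'$ or $(x_s,y_s)\models\Pi'_\sigma$.

The tuple $B'x_0y_0$ has isolated type over $B$ together with finitely many pairs from the blocks before $K^k$. So $x_0=0'$ by $(*)$. Let $s\ge1$ be least with $x_s>0'$, and put $i=i_s$. Since $x_{s-1}=0'$, the element $x$ is infinitesimal over $A_i$. Since $x>x_s/2$, it is not infinitesimal over $A_iz_i$. The same inequality shows that $x_s$ is infinitesimal over $A_i$.

It remains to find the color of $i$. Write $(x_s,y_s)=H(z_i)$, where $H$ is $A_i$-definable. The image of $\qq_{c(i)}$ under $H$ contains $\Pi'_\sigma$. The limit of its first coordinate lies in $\dcl(A_i)$, and must be $0'$ because $x_s$ is infinitesimal over $A_i$. So the image type also contains $\pp'$. Lemma~\ref{transport} gives $\sigma\lhd c(i)$, and Lemma~\ref{cantor} gives $\sigma=c(i)$.\hfill$\square$

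\medskip
For $l\in L^k$, let $(x^l,y^l)$ be the image under $j$ of the pair indexed by $l$. It realizes $\Pi'_{c(l)}$, so Claim 2 gives an index $i(l)$ of color $c(l)$. Suppose $l<m$, so that $x^m<x^l$. If $i(m)<i(l)$, then $A_{i(m)}z_{i(m)}\subseteq A_{i(l)}$. The element $x^l$ would be infinitesimal over this set, and so would the smaller element $x^m$, contrary to the choice of $i(m)$.

Thus $l\mapsto i(l)$ is weakly increasing and preserves colors. By Lemma~\ref{blocks}, $L$ embeds in $K$.
\end{proof}

Lemmas~\ref{trivialcase} and~\ref{nontrivialcase}, together with Fact~\ref{colored}, prove Theorem~\ref{main}(3).

\section{Corollaries}

\subsection{Theories With Complete Embeddability}

The first corollary contains the completeness results of \cite{CMMS} for divisible ordered abelian groups and real closed fields.

\begin{cor}
If an infinite group is definable in some model of $T$, then $\emb_T$ and $\approx_T$ are complete.
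\end{cor}
\begin{proof}
Over parameters defining the group, two independent elements of maximal dimension and their product are pairwise independent but not independent. This cannot happen when $\dcl$ is trivial, so Theorem~\ref{main}(3) applies.
\end{proof}

Completeness is also visible in the underlying abstract quasi-order.

\begin{cor}
The quasi-order $\emb_T$ is complete if and only if it has a strictly descending chain of length $\omega_1$.
\end{cor}
\begin{proof}
Inclusion modulo finite sets on $\mathcal P(\omega)$ has such a chain, so every complete analytic quasi-order does. The argument in Section~\ref{tame} excludes such chains for all finitely ranked theories.
\end{proof}

All three cases of Theorem~\ref{main} occur among small trivial theories. For a countable bi-ordered group $G$, let $T_G$ be the theory of nonempty dense $G$-orders without endpoints, with a function symbol for each element of $G$. It eliminates quantifiers just as the theory of dense linear orders does. It is therefore complete, o-minimal and trivial, and its unique 1-type has group $G$.

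The trivial group gives the first case, and $\mathbb Z^n$ with the lexicographic order, for $n\ge1$, gives the second. For the third, take $G=\bigoplus_{n<\omega}\mathbb Z$, ordered by the last nonzero coordinate. Each of these groups has only countably many initial segments, so the theories are small.

\subsection{Well Quasi-Ordering and the Number of Models}

Call a nonalgebraic $p\in S_1(\emptyset)$ \emph{active} if it is nonisolated or $G_p\ne1$. The next result identifies the o-minimal theories that satisfy the analogue of Fra\"iss\'e's conjecture.

\begin{thm}
The following are equivalent.
\begin{enumerate}
\item The quasi-order $\emb_T$ is a wqo.
\item There is no perfect set of pairwise $\approx_T$-inequivalent models.
\item $T$ is finitely ranked and has only finitely many pairwise unlinked active types.
\end{enumerate}
When these hold, $\approx_T$ has finitely many classes if every $G_p$ is trivial, and exactly $\aleph_1$ classes otherwise.
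\end{thm}
\begin{proof}
Assume (3). If a nonalgebraic $p$ is not active, then $p(M)$ is always an infinite dense order with trivial action, so it imposes no condition on embeddability. By Lemmas~\ref{typewise} and~\ref{bqo}, $\emb_T$ embeds in a finite product of wqos. This gives (1). Lemma~\ref{thin} shows that (1) implies (2).

Suppose (3) fails. If $T$ is not finitely ranked, then (2) fails by Theorem~\ref{main}. Otherwise choose pairwise unlinked active types $p_n$, for $n\in\omega$. If $p_n$ is nonisolated, let $S_n$ consist of one realization. If it is isolated, let $S_n$ consist of two realizations in different Archimedean classes. For $X\subseteq\omega$, put $S_X=\bigcup_{n\in X}S_n$ and $N_X=\Pr(S_X)$.

We claim that $N_X$ omits the type of $S_n$ when $n\notin X$. By triviality, $\dcl(S_X)$ contains no realization of $p_n$. If $p_n$ is realized in $N_X$, an interval isolating the type of a realization over $S_X$ must then equal the locus of $p_n$, so $p_n$ is isolated. In that case $G_{p_n}\ne1$. Suppose $x<y$ lie in different classes of $p_n(N_X)$. The left endpoint of the interval isolating $\tp(y/S_Xx)$ would be a largest element of $G_{p_n}x$, which is impossible. This proves the claim. Hence $N_X\emb_TN_Y$ if and only if $X\subseteq Y$, and (2) fails.

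Finally, assume the three conditions. If all $G_p$ are trivial, each active type has at most three embeddability types, so there are finitely many classes. Otherwise the models $M_L$ of Section~\ref{tame}, with $L$ ranging over the countably infinite ordinals, give $\aleph_1$ classes. There are no more, by Burgess's theorem \cite{Burgess} that an analytic equivalence relation with no perfect set of inequivalent points has at most $\aleph_1$ classes.
\end{proof}

\end{document}
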